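\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rt}{rt}
\newcommand{\SPC}{\textsf{$(k,c)$-SPC}}
\newcommand{\DSP}{\textsf{$k$-DSP}}

\begin{document}
\title{An Optimal Local-to-Global Theorem for Directed Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akmal and Wein proved that if every 11 nodes of a weighted directed graph lie on a common shortest path, then all nodes are covered by one \emph{roundtrip}: a shortest $st$-path together with a shortest $ts$-path. We lower the constant from 11 to 4, and show that the statement is false for 3.

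The structure behind our proof also has an algorithmic use. The \textsf{$k$-Shortest Paths with Congestion $c$} problem (\SPC) asks for shortest paths between $k$ given pairs of nodes, with no node on more than $c$ of the paths. When $k$ is part of the input and $d=k-c$ is constant, polynomial-time algorithms were known for acyclic and for undirected graphs, but not for general directed graphs. We solve the directed problem on $n$ nodes in $k\cdot n^{O(d)}$ time whenever $k\ge 25d$. Under the Exponential Time Hypothesis, this exponent is optimal up to a constant factor. Recent algorithms for a bounded number of disjoint shortest paths handle $k<25d$, so directed \SPC{} is solvable in polynomial time for every constant $d$.
\end{abstract}

\section{Introduction}

Suppose that any few nodes of a graph can be visited by one shortest path. How many shortest paths are needed to visit all of them? Amiri and Wargalla \cite{AW20} showed that in a directed acyclic graph (DAG) one path is enough, where ``few'' means 3. Akmal and Wein \cite{AW23} reached the same conclusion for undirected graphs, with the optimal constant 4. Both results lead to algorithms for routing along shortest paths under a congestion bound.

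For general directed graphs, no constant forces a single path: a long cycle that is cheap in one direction and expensive in the other is a counterexample \cite{AW23}. The main theorem of Akmal and Wein says that a second path, leading back to the start, repairs the statement. A \emph{roundtrip} between $s$ and $t$ is the union of a shortest $st$-path and a shortest $ts$-path, where the second path is omitted if $t$ cannot reach $s$.

\begin{theorem}[\cite{AW23}]\label{thm:old}
If every set of at most 11 nodes of a weighted directed graph lies on a shortest path, then some roundtrip contains all nodes of the graph.
\end{theorem}

Two gaps separate this theorem from its acyclic and undirected counterparts. Its constant was not known to be tight, and it gave no routing algorithm. We are not aware of later progress on the constant, and the recent routing algorithms discussed in Section~\ref{sec:back} require a bounded number of paths. This paper closes both gaps.

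\subsection{Structural Results}

Our first question is the following.
\begin{center}
\emph{What is the smallest constant for which Theorem~\ref{thm:old} holds?}
\end{center}
The answer is the same as for undirected graphs.

\begin{theorem}[Directed graphs]\label{thm:main}
Let $W$ be a nonempty set of nodes in a weighted directed graph. If every set of at most 4 nodes of $W$ lies on a shortest path, then $W$ is contained in a roundtrip between some $s,t\in W$. The constant 4 cannot be replaced by 3, even when $W$ is the whole node set of an arbitrarily large strongly connected graph.
\end{theorem}

To see that 3 fails, take the complete directed graph on $\{1,2,3,4\}$ with unit weights, and delete the edges $(1,3)$ and $(2,4)$. Then $\dist(1,3)=\dist(2,4)=2$, and all other distances between distinct nodes are 1. Every triple consists of the ends of a deleted edge and a third node, which lies on a shortest path between those ends. But a roundtrip is a closed walk with at most three edges, so it misses a node. Appendix~\ref{app:counter} enlarges this example.

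\subsection{Disjoint and Congested Shortest Path Problems}\label{sec:back}

\subsubsection{Background}

The algorithmic problem we study is due to Amiri and Wargalla \cite{AW20}.

\begin{mdframed}
\textsf{$k$-Shortest Paths with Congestion $c$} (\SPC): The input is a weighted graph on $n$ nodes, pairs of nodes $(s_1,t_1),\dots,(s_k,t_k)$, and an integer $1\le c\le k$. Choose a shortest $s_it_i$-path for each $i$ so that no node lies on more than $c$ of the chosen paths, or determine that this is impossible.
\end{mdframed}

\paragraph*{Disjoint Shortest Paths}
The case $c=1$ is the \textsf{$k$-Disjoint Shortest Paths} problem (\DSP) of Eilam-Tzoreff \cite{ET98}. For fixed $k$, polynomial-time algorithms for undirected graphs were found by Lochet \cite{Loc21} and by Bentert, Nichterlein, Renken, and Zschoche \cite{BNRZ21}. For directed graphs, B\'erczi and Kobayashi \cite{BK17} solved the case $k=2$. Three preprints from November 2026 solve the directed problem for every fixed $k$: those of Cao, Qi, and Wang \cite{CQW26}, of Amiri \cite{Ami26}, and of Lochet, Ramanujan, and Saurabh \cite{LRS26}. The last two achieve $n^{O(k^2)}$ time, and \cite{LRS26} sketches an improvement to $n^{O(k\log k)}$.

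\paragraph*{Shortest Paths with Congestion}
Making $c$ copies of each node reduces \SPC{} to \DSP{} \cite{AW20}, so \SPC{} is also solvable in polynomial time for fixed $k$. Since the problem is trivial for $c=k$, one would like the exponent to depend only on $d=k-c$. This was achieved for DAGs in \cite{AW20}, building on work of Amiri, Kreutzer, Marx, and Rabinovich \cite{AKMR19}. For undirected graphs, Akmal and Wein \cite{AW23} reduced the problem to $\binom{k}{4d}$ instances of \textsf{$4d$-DSP}. For directed graphs with unbounded $k$, we know of no earlier polynomial-time algorithm even when $d=1$.

\subsubsection{Algorithmic Results}

\begin{theorem}\label{thm:alg}
Let $d=k-c\ge1$. If $k\ge25d$, then \SPC{} on directed graphs can be solved in $k\cdot n^{O(d)}$ time.
\end{theorem}

The proof of Theorem~\ref{thm:alg} uses no algorithm for \DSP. In Appendix~\ref{app:eth} we show that the exponent cannot be improved to $o(d)$ unless the Exponential Time Hypothesis (ETH) fails. The theorem applies to undirected graphs too, after replacing each edge by two opposite edges. For $k\ge 25d$, it improves the exponent $O(d^2)$, or $O(d\log d)$, that one obtains there by combining \cite{AW23} with \cite{Ami26,LRS26}.

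When $k<25d$, the number of pairs is bounded in terms of $d$ and we can invoke \cite{Ami26}. This gives the following corollary, proved in Appendix~\ref{app:cor}.

\begin{corollary}\label{cor:xp}
There is a function $g$ such that, for all $k$ and $c$ with $d=k-c\ge1$, \SPC{} on directed graphs can be solved in $g(d)\cdot k\cdot n^{O(d^2)}$ time.
\end{corollary}

Akmal and Wein also showed that if $k>11d$, then a solvable directed instance has a solution in which two paths cover all nodes of congestion exactly $c$. We weaken this hypothesis as well.

\begin{theorem}\label{thm:two}
If $k>6d$, then every solvable instance of \SPC{} on a directed graph has a solution in which at most two paths cover all nodes of congestion exactly $c$.
\end{theorem}

We do not claim that the constants 25 and 6 are optimal.

\subsection{The Structure of Shortest Paths in Directed Graphs}

The proofs for DAGs and undirected graphs start from two extreme nodes: the first and last in a topological order, or a farthest pair. Akmal and Wein identify the lack of such a pair as a main obstacle in directed graphs. We show that a pair which is farthest in \emph{roundtrip distance}, $\rt(u,v)=\dist(u,v)+\dist(v,u)$, can play this role.

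\begin{definition}[Anchors]
Let $W$ be a set of nodes. Among the ordered pairs $(s,t)$ of distinct nodes of $W$ with $\dist(s,t)<\infty$, choose one that maximizes $\rt(s,t)$, which may be infinite, and subject to this maximizes $\dist(s,t)$. We call $(s,t)$ the \emph{anchors} of $W$.
\end{definition}

Following \cite{AW23}, a sequence of distinct nodes $v_1,\dots,v_\ell$ is a \emph{shortest-path ordering} if some shortest path visits them in this order. We abbreviate this statement by $[v_1\,v_2\cdots v_\ell]$. The letters $\alpha,\beta,\gamma$ denote sequences of nodes, possibly empty.

\begin{lemma}[Anchor Lemma]\label{lem:anchor}
Let $(s,t)$ be the anchors of $W$, and consider a shortest-path ordering of nodes of $W$ that includes $s$ and $t$.
\begin{enumerate}
\item If $s$ comes before $t$, then the ordering begins with $s$ and ends with $t$.
\item If the ordering is $\alpha\,t\,\beta\,s\,\gamma$, then $[s\,\gamma\,\alpha\,t]$.
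\end{enumerate}
\end{lemma}

All of our upper bounds rest on this lemma.

\section{Preliminaries}

Graphs are finite and directed, have positive edge weights, and have $n\ge2$ nodes and no parallel edges. Adding or comparing weights takes unit time. A path \emph{misses} a node if it does not contain it. The \emph{trace} of a path on a set $W$ is the sequence of nodes of $W$ that it visits. We call $W$ \emph{$N$-aligned} if every set of at most $N$ of its nodes lies on a shortest path.

We assume that each $s_i$ can reach $t_i$ in an \SPC{} instance, since otherwise there is no solution. A \emph{routing} chooses a shortest path for each pair. It is a solution exactly when every node is missed by at least $d$ of its paths. We often use the following count from \cite{AW20,AW23}: if a collection has more than $Nd$ paths, and each node of $W$ is missed by at most $d$ of them, then any $N$ nodes of $W$ lie on a common path of the collection.

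\subsection{Shortest-Path Orderings}

Since weights are positive, a $uv$-walk of length $\dist(u,v)$ is a path. So for distinct nodes, $[v_1\cdots v_\ell]$ is equivalent to $\sum_i\dist(v_i,v_{i+1})=\dist(v_1,v_\ell)<\infty$. A subsequence of a shortest-path ordering is again one. We need three more elementary facts, the second of which appears in \cite{AW23}.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{description}
\item[Insertion.] If $u,v$ are consecutive in a shortest-path ordering and $[u\,\alpha\,v]$, then inserting $\alpha$ between $u$ and $v$ gives a shortest-path ordering.
\item[Exclusion.] If $[u\,v\,w]$, then neither $[v\,u\,w]$ nor $[u\,w\,v]$. Hence a shortest path that contains all three nodes, with $u$ before $w$, has $v$ between them.
\item[Chaining.] Suppose $s$ can reach $t$, and any two nodes of $X$, possibly equal, lie on a common shortest $st$-path. Then one shortest $st$-path contains $X$.
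\end{description}
\end{lemma}

\begin{proof}
Insertion does not change the sum of consecutive distances. For exclusion, $[u\,v\,w]$ makes $\dist(u,w)$ larger than both $\dist(v,w)$ and $\dist(u,v)$, and each of the other two orderings reverses one of these inequalities. For chaining, sort $X$ by distance from $s$. Consecutive nodes $x,x'$ satisfy $\dist(x,x')=\dist(s,x')-\dist(s,x)$, and the last node $x$ satisfies $\dist(x,t)=\dist(s,t)-\dist(s,x)$. These lengths telescope.
\end{proof}

\subsection{Subpath Swapping}

If two shortest paths both visit $u$ before $v$, we may \emph{swap} their subpaths from $u$ to $v$. Both remain shortest paths with the same ends, and each node is missed by as many paths as before. Paths keep their names after a swap. The next lemma is the swapping argument of Amiri and Wargalla \cite{AW20}, in the form we need.

\begin{lemma}[Merging]\label{lem:merge}
Consider a collection of shortest paths and distinct nodes $v_0,\dots,v_\ell$, where $\ell\ge1$. Suppose that for each $0\le j<\ell$, some path $Q_j$ of the collection visits $v_0,v_j,v_{j+1}$ in this order (for $j=0$, it visits $v_0$ before $v_1$). Let $Q_\ell$ be any path of the collection that visits $v_0$ before $v_\ell$. Then $Q_\ell$ can be made to visit $v_0,\dots,v_\ell$ in order by swaps among $Q_0,\dots,Q_\ell$, each between $v_0$ and some $v_j$. The same holds with all orders reversed.
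\end{lemma}

\begin{proof}
For $j=1,\dots,\ell$, swap the subpaths of $Q_{j-1}$ and $Q_j$ from $v_0$ to $v_j$, doing nothing if they are the same path. The distances $\dist(v_0,v_h)$ increase with $h$, so the first $j$ swaps move neither $v_0$ nor any $v_h$ with $h\ge j$. By induction, every swap is therefore defined, and after the $j$th swap $Q_j$ visits $v_0,\dots,v_j$. For the last assertion, reverse every edge.
\end{proof}

\subsection{Organization}

Section~\ref{sec:tech} outlines the proofs. Section~\ref{sec:round} proves Lemma~\ref{lem:anchor} and Theorems~\ref{thm:main} and~\ref{thm:two}. Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}. The appendices contain the lower bounds and the proof of Corollary~\ref{cor:xp}.

\section{Technical Overview}\label{sec:tech}

\subsection{Prior Work}

The earlier algorithms \cite{AKMR19,AW20,AW23} rely on a deletion argument. If one path of a solution contains every node that is missed exactly $d$ times, then the other paths already miss every node at least $d$ times, so this path can be set aside. In DAGs and undirected graphs, swaps produce such a path until only $O(d)$ paths remain. On a directed cycle this can fail: each of many paths may be needed to miss a different part of the cycle.

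\subsection{Roundtrip Paths in Directed Graphs}

The proof in \cite{AW23} grows a path one node at a time. We instead fix the two ends of the roundtrip in advance, as the anchors. By the Anchor Lemma, every node of $W$ lies on a shortest path between the anchors in at least one direction. We must assign a direction to each node that admits both. Two nodes may be in \emph{conflict} for a direction, meaning that each can use it but no single shortest path takes both. The main step shows that two nodes in a backward conflict cannot both have forward conflicts. A simple assignment then works.

\subsection{Congested Paths in Directed Graphs}

\paragraph*{Challenge 1: Many paths can be needed.}
We show that if the deletion argument stops with many paths left, then these paths wind around a common cycle. There are three nodes such that each of their three cyclic rotations is followed by at least $d$ paths. Given these nodes, we can compute a \emph{canonical path} for each pair, independently of the other pairs, that is safe to substitute into the solution. So all but $O(d)$ paths can be fixed in advance.

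\paragraph*{Challenge 2: Routing the remaining paths.}
Once the other paths are fixed, the nodes that can still be overloaded form a 6-aligned set. We order such a set so that every shortest path jumps across each point of the order at most 12 times. A dynamic program then needs to remember only $O(d)$ jumps.

\section{Roundtrip Paths}\label{sec:round}

\subsection{Anchor Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:anchor}]
Let $p$ and $q$ be the first and last nodes of the ordering. Since $\dist(p,q)<\infty$, the choice of anchors gives $\rt(p,q)\le\rt(s,t)$.

Suppose $\rt(s,t)<\infty$. Follow a shortest path from $p$ to $q$ through the ordering, and return along a shortest $qp$-path. This closed walk has length $\rt(p,q)\le\rt(s,t)$, and it splits into an $st$-walk and a $ts$-walk. Both walks must therefore be shortest paths, and $\rt(p,q)=\rt(s,t)$. If the ordering is $\alpha\,t\,\beta\,s\,\gamma$, then the $st$-walk visits $\gamma$ and then $\alpha$, which proves part~2.

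Suppose $\rt(s,t)=\infty$. Then $t$ cannot reach $s$, so part~2 is vacuous. As $t$ reaches $q$ and $p$ reaches $s$, the node $q$ cannot reach $p$. So again $\rt(p,q)=\rt(s,t)$.

In both cases the tie-breaking rule gives $\dist(p,q)\le\dist(s,t)$. If $s$ comes before $t$, this forces $p=s$ and $q=t$, which proves part~1.
\end{proof}

For a set $W$ with anchors $(s,t)$, we write
\[
A=\{x\in W:[s\,x\,t]\},\qquad B=\{x\in W:[t\,x\,s]\}.
\]
A shortest path containing both anchors is \emph{forward} if it has $s$ before $t$, and \emph{backward} otherwise.

\begin{lemma}\label{lem:chain}
Let $W$ be 4-aligned, with $|W|\ge2$. Then $W=\{s,t\}\cup A\cup B$, and $A\setminus B$ can be listed as $a_1,\dots,a_r$ so that $[a_0\,a_1\cdots a_{r+1}]$, where $a_0=s$ and $a_{r+1}=t$. If a backward path has trace $\alpha\,t\,\beta\,s\,\gamma$ on $W$, then the nodes of $\beta$ lie in $B$, and $s\,\gamma\,\alpha\,t$ is a subsequence of $a_0,\dots,a_{r+1}$.
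\end{lemma}

\begin{proof}
Let $x,y\in W\setminus(B\cup\{s,t\})$, possibly equal, and take a shortest-path ordering of $\{s,t,x,y\}$. If $s$ comes before $t$, then $x$ and $y$ lie on a common shortest $st$-path by part~1 of Lemma~\ref{lem:anchor}. Otherwise neither lies between $t$ and $s$, and part~2 gives the same conclusion. Chaining proves the first assertion.

For the second, the nodes of $\beta$ lie in $B$ by definition, and those of $\alpha$ and $\gamma$ lie outside $B$ by exclusion. Since $[s\,\gamma\,\alpha\,t]$, this sequence is sorted by distance from $s$.
\end{proof}

\subsection{Conflict Lemma}

In this subsection and the next, $W$ is 4-aligned and $|W|\ge2$. An \emph{ordering} of a set always means a shortest-path ordering.

\begin{definition}[Conflicts]
Two nodes of $A$ are in \emph{forward conflict} if no shortest $st$-path contains both. Two nodes of $B$ are in \emph{backward conflict} if no shortest $ts$-path contains both.
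\end{definition}

For $x,y\in A$, each of $[s\,x\,y]$ and $[x\,y\,t]$ implies $[s\,x\,y\,t]$ by insertion. Together with its analogue for $B$, this gives two rules.
\begin{itemize}
\item[(F)] If two nodes are in forward conflict, no ordering has $s$ before both or $t$ after both.
\item[(B)] If two nodes are in backward conflict, no ordering has $t$ before both or $s$ after both.
\end{itemize}

\begin{lemma}[Conflict Lemma]\label{lem:conflict}
If $u$ and $v$ are in backward conflict, then both lie in $A$, and at least one of them is in no forward conflict.
\end{lemma}

\begin{proof}
An ordering of $\{s,t,u,v\}$ cannot have $t$ before $s$, because exclusion would put both $u$ and $v$ between them. By Lemma~\ref{lem:anchor}, it begins with $s$ and ends with $t$. So $u,v\in A$, and we may name them so that
\[
[s\,u\,v\,t].
\]
Suppose for contradiction that $u$ is in forward conflict with $x$, and $v$ is in forward conflict with $z$. Since $u$ and $v$ are not in forward conflict, $x,z\notin\{s,t,u,v\}$.

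These assumptions are preserved if we reverse every edge and exchange the names $s\leftrightarrow t$, $u\leftrightarrow v$, and $x\leftrightarrow z$. We call this \emph{mirroring}.

\paragraph*{Step 1: Both anchors lie on shortest $vu$-paths.}
Take an ordering of $\{s,u,v,x\}$. If $u$ came before $s$, then (B) would give $[u\,s\,v]$, which $[s\,u\,v]$ excludes. So $s$ comes before $u$, and (F) gives $[x\,s\,u]$.

Take an ordering of $\{s,t,u,x\}$. It does not begin with $s$, by (F), so it has $t$ before $s$ by Lemma~\ref{lem:anchor}. The node $u\in B$ lies between them. If $x$ came before $u$, we would have $[x\,u\,s]$, which $[x\,s\,u]$ excludes. Hence $[t\,u\,x]$.

Take an ordering of $\{t,u,v,x\}$. If $u$ came before $t$, then (F) would give $[u\,t\,x]$, which $[t\,u\,x]$ excludes. So $t$ comes before $u$, and by (B) this ordering has $v,t,u$ in that order.

Together with their mirror images, the last two conclusions read
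\begin{equation}\label{eq:four}
[t\,u\,x],\qquad [v\,t\,u],\qquad [z\,v\,s],\qquad [v\,s\,u].
\end{equation}

\paragraph*{Step 2: The only ordering of $\{u,v,x\}$ is $x,v,u$.}
First, $[v\,u\,x]$ is impossible, since inserting $[v\,s\,u]$ into it would violate (F).

Now return to the ordering of $\{t,u,v,x\}$, which has $v,t,u$ in that order. We have just seen that $x$ is not after $u$. It is not between $t$ and $u$, because $[t\,u\,x]$ excludes $[t\,x\,u]$. It is not between $v$ and $t$, because inserting $[v\,x\,t]$ into $[s\,u\,v\,t]$ would violate (F). Thus $[x\,v\,u]$, which excludes $[v\,x\,u]$ and $[x\,u\,v]$.

Two permutations remain. Inserting $[u\,x\,v]$ into $[s\,u\,v\,t]$ would violate (F), and inserting $[u\,v\,x]$ into $[t\,u\,x]$ would violate (B). This completes the step. By mirroring, the only ordering of $\{u,v,z\}$ is $v,u,z$.

\paragraph*{Step 3: The contradiction.}
By Step~2, $x\ne z$ and the ordering of $\{u,v,x,z\}$ must be $x,v,u,z$. Inserting from \eqref{eq:four} gives
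\begin{equation}\label{eq:five}
[x\,v\,s\,u\,z]\qquad\text{and}\qquad[x\,v\,t\,u\,z].
\end{equation}
By \eqref{eq:four} and \eqref{eq:five}, each $y\in\{x,z\}$ satisfies both $[t\,u\,y]$ and $[y\,v\,s]$. If $y$ were in $B$, inserting these into $[t\,y\,s]$ would give $[t\,u\,y\,v\,s]$, violating (B). So $x,z\in A\setminus B$, and Lemma~\ref{lem:chain} gives $[s\,x\,z]$ or $[s\,z\,x]$.

By \eqref{eq:five} we have $[x\,s\,z]$, which excludes the first option. We also have $[s\,u\,z]$, and inserting this into the second option gives $[s\,u\,z\,x]$, violating (F).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The case $|W|=1$ is trivial, so let $(s,t)$ be the anchors of $W$. If $t$ cannot reach $s$, then $B$ is empty and Lemma~\ref{lem:chain} puts $W$ on a shortest $st$-path. Otherwise, let $X$ be the set of nodes of $A\cap B$ that are in some forward conflict.

By Lemma~\ref{lem:chain}, no two nodes of $A\setminus B$ are in forward conflict. So every forward conflict involves a node of $X$. By chaining, one shortest $st$-path contains $A\setminus X$.

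By Lemma~\ref{lem:conflict}, every backward conflict involves a node of $A\setminus X$. By chaining, one shortest $ts$-path contains $(B\setminus A)\cup X$.

The two paths cover $\{s,t\}\cup A\cup B=W$. The examples for the constant 3 are given in Appendix~\ref{app:counter}. \qed

\subsection{Proof of Theorem~\ref{thm:two}}

Fix a solution, and let $W$ be its set of nodes of congestion $c$. Swaps preserve both $W$ and the property of being a solution. Any six nodes of $W$ lie on a common solution path. We may assume $|W|\ge2$, and we use the notation of Lemma~\ref{lem:chain}. From now on we consider only solution paths containing both anchors. Any four nodes of $W$ lie on one of these.

If every two nodes of $W$ lie on a common forward path, then Lemma~\ref{lem:anchor}, chaining, and Lemma~\ref{lem:merge} produce one path containing $W$. Otherwise some two nodes lie on no common forward path. Adding them to any other two nodes shows that every two nodes of $W$ lie on a common backward path.

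Let $i$ be the least index in $\{0,\dots,r-1\}$ such that no path visits $a_0,a_i,a_{i+1}$ in this order, and let $i=r$ if there is none. For $i<j\le r$, take a path containing $a_i,a_{i+1},a_j,a_{j+1}$. By the choice of $i$ and Lemma~\ref{lem:chain}, it is backward and has $a_{i+1}$ before $t$. It therefore visits $a_j,a_{j+1},a_{r+1}$ in this order. We now apply Lemma~\ref{lem:merge} three times.
\begin{enumerate}
\item Obtain a path $P$ visiting $a_0,\dots,a_i$. If $i=0$, let $P$ be any path.
\item Using only backward paths, and the reversed form of the lemma, obtain a backward path $Q$ visiting $a_{i+1},\dots,a_{r+1}$. If $i=r$, let $Q$ be any backward path.
\item Using only backward paths, make $Q$ visit all of $B$ between $t$ and $s$. This is possible because any two nodes of $B$ lie between $t$ and $s$ on some backward path.
\end{enumerate}
On a backward path, the first round changes only the part after $s$, the second only the part before $t$, and the third only the part between $t$ and $s$. Forward paths change only in the first round. So the rounds do not interfere, and in the end $P\cup Q$ contains $W$. \qed

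\section{Congested Shortest Paths}\label{sec:alg}

Throughout this section $d\ge1$. Sections~\ref{sec:rot} and~\ref{sec:canon} show how to fix all but $O(d)$ paths, and Section~\ref{sec:cross} shows how to route the others.

\subsection{Rotation Lemma}\label{sec:rot}

\begin{definition}[Cyclic triple]
A triple $(x_0,x_1,x_2)$ of distinct nodes is \emph{cyclic} if $[x_j\,x_{j+1}\,x_{j+2}]$ for every $j$, with indices modulo 3. A shortest path has \emph{type} $j$ if it visits $x_j,x_{j+1},x_{j+2}$ in this order.
\end{definition}

By exclusion, every shortest path containing a cyclic triple has one of the three types.

\begin{lemma}[Rotation Lemma]\label{lem:rot}
Let $\mathcal R$ be a collection of at least $19d$ shortest paths, and let $W$ be a set of nodes, each missed by at most $d$ of them. Then at least one of the following holds.
\begin{enumerate}
\item After some sequence of swaps, one path contains $W$.
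\item For some cyclic triple, $\mathcal R$ has at least $d$ paths of each type.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that the first outcome fails. The set $W$ is 4-aligned and $|W|\ge2$, so we may use the notation of Lemma~\ref{lem:chain}. We claim that
\begin{equation}\label{eq:star}
\text{for all $a,b\in W$, at most $2d$ paths have a trace that begins with $a$ and ends with $b$.}
\end{equation}
Indeed, if there were more, any two nodes of $W$ would lie on one of them. Chaining would order $W$ from $a$ to $b$, and Lemma~\ref{lem:merge} would give the first outcome.

At most $2d$ paths miss an anchor. By Lemma~\ref{lem:anchor} and \eqref{eq:star}, at most $2d$ paths are forward. So at least $15d$ paths are backward. The trace of a backward path begins with some $a_f$, where $1\le f\le r+1$. Call $f$ its \emph{entry}. By Lemma~\ref{lem:chain}, if the path contains $a_h\in A\setminus B$, then it visits $a_h$ before $t$ when $h\ge f$, and after $s$ when $h<f$. In each of these two parts the indices increase.

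At most $3d$ backward paths have any given entry $f$. To see this, note that at most $d$ of them miss $a_{f-1}$. The traces of the others end with $a_{f-1}$, so by \eqref{eq:star} there are at most $2d$ of those.

Let $i$ be least such that at least $3d$ backward paths have entry at most $i$. Let $j>i$ be least such that at least $3d$ have entry in $(i,j]$. Each of these two groups has fewer than $6d$ paths. Hence more than $3d$ paths have entry greater than $j$, and $1\le i<j\le r$. In each of the three groups, at least $d$ paths contain both $a_i$ and $a_j$. They visit $s,a_i,a_j$ in the orders
\[
a_i,a_j,s\quad(f\le i),\qquad a_j,s,a_i\quad(i<f\le j),\qquad s,a_i,a_j\quad(f>j).
\]
So the second outcome holds for the triple $(s,a_i,a_j)$.
\end{proof}

\subsection{Canonical Path Lemma}\label{sec:canon}

Fix a cyclic triple. A pair $(s_i,t_i)$ has \emph{type} $j$ if some shortest $s_it_i$-path has type $j$. A pair has at most one type, because distances from $s_i$ determine the order of the triple. It may have none.

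\begin{lemma}[Canonical Path Lemma]\label{lem:canon}
For every cyclic triple there are a set $Z$ of nodes and, for each pair $(s_i,t_i)$ that has a type, a shortest $s_it_i$-path $Q_i$, with the following properties.
\begin{enumerate}
\item If a shortest $s_it_i$-path contains the triple, then it contains every node of $Q_i\cap Z$.
\item For every node $v\notin Z$, there is a type $j$ such that $Q_i$ misses $v$ for all pairs of type $j$.
\end{enumerate}
Each $Q_i$ can be computed from the triple and $(s_i,t_i)$ in $n^{O(1)}$ time.
\end{lemma}

\begin{proof}
Let $Z_j$ be the set of nodes that lie on every shortest $x_jx_{j+1}$-path, including the two ends. Let $Z=Z_0\cup Z_1\cup Z_2$.

There are shortest $x_jx_{j+1}$-paths $R_j$ and $R'_j$ whose common nodes are exactly $Z_j$. To construct them, sort $Z_j$ by distance from $x_j$, and consider consecutive nodes $z,z'$. No third node lies on every shortest $zz'$-path, since it would belong to $Z_j$. Apply Menger's theorem to the union of the shortest $zz'$-paths. Either a single edge is such a path, and we use it twice, or there are two internally disjoint such paths, which a flow computation finds. Concatenating over all consecutive $z,z'$ gives $R_j$ and $R'_j$. Pieces for different $z,z'$ are internally disjoint, as their nodes have different distances from $x_j$.

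For a pair of type $j$, let the \emph{head} be a shortest $s_ix_j$-path with the fewest nodes of $Z_{j+2}$. Let the \emph{tail} be a shortest $x_{j+2}t_i$-path with the fewest nodes of $Z_{j+2}$. Each can be found in polynomial time, since the union of the shortest paths between two nodes is acyclic. Let $Q_i$ consist of the head, then $R_j$, then $R'_{j+1}$, and then the tail. It is a shortest path because the pair has type $j$.

\paragraph*{Property 1.}
Let $P$ be a shortest $s_it_i$-path containing the triple, and let $z\in Q_i\cap Z$. As $P$ has type $j$, it contains $Z_j\cup Z_{j+1}$. So assume $z\in Z_{j+2}\setminus(Z_j\cup Z_{j+1})$, and thus $[x_{j+2}\,z\,x_j]$. Inserting this into the other two rotations gives $[z\,x_j\,x_{j+1}]$ and $[x_{j+1}\,x_{j+2}\,z]$. By exclusion, $z$ lies on neither $R_j$ nor $R'_{j+1}$, so it lies on the head or the tail.

Sort $Z_{j+2}$ by distance from $x_{j+2}$. If a shortest $s_ix_j$-path contains $y\in Z_{j+2}$, then it contains every later node of $Z_{j+2}$. Indeed, appending its part after $y$ to a shortest $x_{j+2}y$-path gives a shortest $x_{j+2}x_j$-path, on which those later nodes must appear after $y$. Thus the shortest $s_ix_j$-paths meet $Z_{j+2}$ in suffixes, and the head meets it in the smallest of these suffixes. So if $z$ lies on the head, it lies on $P$. In the same way, the shortest $x_{j+2}t_i$-paths meet $Z_{j+2}$ in prefixes, and if $z$ lies on the tail, it lies on $P$.

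\paragraph*{Property 2.}
Let $v\notin Z$, and suppose first that $[x_j\,v\,x_{j+1}]$ for some $j$. Paths of types $j$ and $j-1$ visit $x_j$ before $x_{j+1}$, so by exclusion they can contain $v$ only between these nodes. There, the paths $Q_i$ of type $j$ follow $R_j$, and those of type $j-1$ follow $R'_j$. One of $R_j$ and $R'_j$ misses $v$, as required.

Otherwise $v$ can lie only on heads and tails. If it lies on a head of type $j$, then $x_j$ is the unique node $x$ of the triple minimizing $\dist(v,x)$. So this happens for at most one type. If it lies on a tail of type $j$, then $x_{j+2}$ uniquely minimizes $\dist(x,v)$, so this also happens for at most one type. Some type remains, and all of its paths $Q_i$ miss $v$.
\end{proof}

\begin{lemma}\label{lem:list}
Given an instance of \SPC, we can list at most $n^3$ routings in $k\cdot n^{O(1)}$ time so that, if the instance is solvable, some solution differs from a listed routing in fewer than $19d$ paths. Each listed routing assigns equal paths to equal pairs.
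\end{lemma}

\begin{proof}
Fix a default shortest path for each pair, equal for equal pairs, and list the default routing. For each cyclic triple, also list the routing that uses $Q_i$ for pairs with a type and the default path for all other pairs.

Suppose the instance is solvable. Choose an inclusion-minimal set $J\subseteq\{1,\dots,k\}$ for which there are shortest $s_it_i$-paths $\mathcal R=(P_i)_{i\in J}$ such that every node is missed by at least $d$ of them. If $|J|<19d$, then completing $\mathcal R$ with default paths gives the desired solution.

Otherwise, apply Lemma~\ref{lem:rot} to $\mathcal R$ and the set $W$ of nodes that it misses exactly $d$ times. Suppose swaps produce a path containing $W$. Every node which that path misses is missed at least $d+1$ times, so we can delete the path, contradicting minimality. Hence there is a cyclic triple for which $\mathcal R$ has at least $d$ paths of each type. In the proof of Lemma~\ref{lem:rot} this triple lies in $W$. So the set $E$ of indices $i\in J$ for which $P_i$ misses a node of the triple has size at most $3d$.

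Use $P_i$ for $i\in E$, and use the listed routing of this triple for all other indices. In particular, each $i\in J\setminus E$ receives $Q_i$. If $v\in Z$, then by property~1 every index $i\in J$ whose path missed $v$ still has a path missing $v$. If $v\notin Z$, then by property~2 it is missed by all paths $Q_i$ of some type, and at least $d$ indices of $J\setminus E$ have that type. So this routing is a solution.
\end{proof}

\subsection{Crossing Lemma}\label{sec:cross}

\begin{lemma}\label{lem:three}
A 6-aligned set $W$ can be partitioned in polynomial time into three sequences $X_0,X_1,X_2$, possibly empty, such that $[X_0X_1]$, $[X_1X_2]$, and $[X_2X_0]$.
\end{lemma}

\begin{proof}
Assume $|W|\ge2$, and use the notation of Lemma~\ref{lem:chain}. If $W$ lies on a shortest $st$-path, let $X_0$ be $W$ sorted by distance from $s$, and leave $X_1,X_2$ empty. Otherwise, by chaining, some $x,y\in W$ lie on no common shortest $st$-path. By Lemma~\ref{lem:anchor}, for any $u,v\in W$, a shortest path through $\{s,t,x,y,u,v\}$ is backward.

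Taking $u,v\in B$ and using exclusion and chaining, we obtain a shortest-path ordering $X_0$ of $B\cup\{s,t\}$ from $t$ to $s$. Taking $u=v=a_h$ shows that $[t\,s\,a_h]$ or $[a_h\,t\,s]$ for each $1\le h\le r$. Let $i$ be the largest such index with $[t\,s\,a_i]$, or $0$ if there is none, and put
\[
X_1=(a_1,\dots,a_i),\qquad X_2=(a_{i+1},\dots,a_r).
\]
Lemma~\ref{lem:chain} gives $[X_1X_2]$. If $i>0$, insertion into $[t\,s\,a_i]$ gives $[X_0X_1]$. If $i<r$, insertion into $[a_{i+1}\,t\,s]$ gives $[X_2X_0]$. In the remaining cases the concatenation is just $X_0$. All three sequences can be read off from the distances between nodes of $W$.
\end{proof}

A \emph{step} of a path on $W$ is an ordered pair of consecutive nodes of its trace.

\begin{lemma}[Crossing Lemma]\label{lem:cross}
A 6-aligned set $W$ can be listed in polynomial time as $w_1,\dots,w_m$ so that, for every $j$, every shortest path has at most 12 steps with exactly one end in $\{w_1,\dots,w_j\}$.
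\end{lemma}

\begin{proof}
Use the list $X_0X_1X_2$ from Lemma~\ref{lem:three}. Cutting after $w_j$ divides these three sequences into at most four pieces, so at most four pairs of pieces lie on opposite sides of the cut. It suffices to show that at most three steps join any two pieces. Name the two pieces $Y,Y'$ so that $[YY']$.

No shortest path visits $y_1,y'_1,y_2,y'_2$ in this order, where $y_1,y_2\in Y$ and $y'_1,y'_2\in Y'$. Indeed, if $y_1$ precedes $y_2$ in $Y$, then $[y_1\,y_2\,y'_1]$, which excludes $[y_1\,y'_1\,y_2]$. Otherwise $[y_2\,y_1\,y'_2]$, which excludes $[y_1\,y_2\,y'_2]$.

Two steps from $Y$ to $Y'$ would create this pattern, and so would three steps from $Y'$ to $Y$. Hence at most three steps join the two pieces.
\end{proof}

The next lemma is a standard dynamic program over cuts, in the spirit of \cite{FHW80,Ami26,LRS26}. Its linear exponent comes from Lemma~\ref{lem:cross}.

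\begin{lemma}\label{lem:dp}
Given $q\ge1$ pairs $(s_i,t_i)$, a 6-aligned set $W$, and an integer capacity for each node of $W$, we can find shortest paths for the pairs that respect these capacities, or determine that none exist, in $n^{O(q)}$ time. Nodes outside $W$ are unconstrained.
\end{lemma}

\begin{proof}
For each $i$, form a graph from the union of all shortest $s_it_i$-paths by adding new nodes $\sigma,\tau$ and edges $(\sigma,s_i)$ and $(t_i,\tau)$. This graph is acyclic, and its $\sigma\tau$-paths correspond to the shortest $s_it_i$-paths. Let $H_i$ have node set $W\cup\{\sigma,\tau\}$, with an edge $(u,v)$ for $u\ne v$ whenever this graph has a $uv$-path with no internal node in $W$. Then $H_i$ is acyclic, and its $\sigma\tau$-paths, with their ends removed, are exactly the traces of shortest $s_it_i$-paths.

Arrange the nodes as $\sigma,w_1,\dots,w_m,\tau$ using Lemma~\ref{lem:cross}. For $0\le j\le m$, \emph{cut $j$} separates $\{\sigma,w_1,\dots,w_j\}$ from the other nodes. A $\sigma\tau$-path of $H_i$ has at most 14 edges across each cut, counting both directions: 12 steps, and its first and last edges.

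A \emph{state} at cut $j$ specifies, for each $i$, at most 14 edges of $H_i$ across that cut. At cuts $0$ and $m$, we require exactly one edge for each $i$. States at cuts $j-1$ and $j$ are \emph{compatible} if:
\begin{itemize}
\item for each $i$, they agree on the edges not incident to $w_j$;
\item for each $i$, the edges incident to $w_j$ in the two states together are either none, or exactly one entering and one leaving edge; and
\item the number of indices $i$ of the second kind is at most the capacity of $w_j$.
\end{itemize}
Paths that respect the capacities give a sequence of compatible states. Conversely, given such a sequence, collect all edges specified for index $i$. By the first condition, each is specified at every cut it crosses. So one collected edge leaves $\sigma$, one enters $\tau$, and every node of $W$ has equal in-degree and out-degree, both at most 1. As $H_i$ is acyclic, these edges form a single $\sigma\tau$-path. By the third condition, the resulting paths respect the capacities.

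There are $n^{O(q)}$ states, so a graph search finds a compatible sequence, if one exists, in $n^{O(q)}$ time.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}

Try each routing from Lemma~\ref{lem:list}, and each way of releasing fewer than $19d$ of its paths while fixing the others. Equal pairs have equal paths, so only the multiset of released pairs matters. There are thus at most $n^3(n^2+1)^{19d}$ choices.

For each choice, let $W$ be the set of nodes missed by fewer than $d$ fixed paths. Since $k\ge25d$, more than $6d$ paths are fixed, so $W$ is 6-aligned. A node outside $W$ has congestion at most $c$ however the released pairs are routed. Give each $w\in W$ capacity $c$ minus the number of fixed paths through $w$, and apply Lemma~\ref{lem:dp} to the released pairs. If no pair is released, check the routing directly.

Any routing found in this way is a solution. By Lemma~\ref{lem:list}, some choice succeeds if a solution exists. The total time is $k\cdot n^{O(d)}$. \qed

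\begin{thebibliography}{AKMR19}

\bibitem[AKMR19]{AKMR19}
S.~A. Amiri, S.~Kreutzer, D.~Marx, and R.~Rabinovich.
Routing with congestion in acyclic digraphs.
\emph{Inf. Process. Lett.}, 151, 2019.

\bibitem[Ami26]{Ami26}
S.~Amiri.
Directed $k$ disjoint shortest paths is polynomial for every fixed $k$.
arXiv:2611.36595, 2026.

\bibitem[AW20]{AW20}
S.~A. Amiri and J.~Wargalla.
Disjoint shortest paths with congestion on DAGs.
arXiv:2008.08368, 2020.

\bibitem[AW23]{AW23}
S.~Akmal and N.~Wein.
A local-to-global theorem for congested shortest paths.
In \emph{ESA 2023}, LIPIcs 274, pages 8:1--8:17. arXiv:2211.07042.

\bibitem[BK17]{BK17}
K.~B\'erczi and Y.~Kobayashi.
The directed disjoint shortest paths problem.
In \emph{ESA 2017}, LIPIcs 87, pages 13:1--13:13.

\bibitem[BNRZ21]{BNRZ21}
M.~Bentert, A.~Nichterlein, M.~Renken, and P.~Zschoche.
Using a geometric lens to find $k$ disjoint shortest paths.
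In \emph{ICALP 2021}, LIPIcs 198, pages 26:1--26:14.

\bibitem[Chi21]{Chi21}
R.~Chitnis.
A tight lower bound for edge-disjoint paths on planar DAGs.
arXiv:2101.10742, 2021.

\bibitem[CQW26]{CQW26}
Y.~Cao, H.~Qi, and H.~Wang.
Directed $k$-disjoint shortest paths in polynomial time.
arXiv:2611.34013, 2026.

\bibitem[ET98]{ET98}
T.~Eilam-Tzoreff.
The disjoint shortest paths problem.
\emph{Discrete Appl. Math.}, 85(2):113--138, 1998.

\bibitem[FHW80]{FHW80}
S.~Fortune, J.~Hopcroft, and J.~Wyllie.
The directed subgraph homeomorphism problem.
\emph{Theor. Comput. Sci.}, 10:111--121, 1980.

\bibitem[Loc21]{Loc21}
W.~Lochet.
A polynomial time algorithm for the $k$-disjoint shortest paths problem.
In \emph{SODA 2021}, pages 169--178.

\bibitem[LRS26]{LRS26}
W.~Lochet, M.~S. Ramanujan, and S.~Saurabh.
Directed disjoint shortest paths via guillotine cuts.
arXiv:2611.36548, 2026.

\end{thebibliography}

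\appendix

\section{Counterexamples for the Constant 3}\label{app:counter}

Start with the four-node graph described after Theorem~\ref{thm:main}. Replace node 1 by a directed path $L$ of total weight $1/2$, with as many nodes as desired. Edges that entered node 1 now enter the first node of $L$, and edges that left it now leave the last node of $L$. Give all of these redirected edges weight $3/4$. The graph remains strongly connected, and contracting $L$ turns each closed walk into a closed walk of the same length in the original graph.

The paths $(L,2,3)$, $(L,4,3)$, $(2,L,4)$, and $(2,3,4)$ are shortest paths, and any three nodes lie on one of them. Any two nodes lie on a closed walk of length at most 3, so every roundtrip has length at most 3. A closed walk through all nodes has length at least 4. Hence no roundtrip contains all nodes.

\section{Lower Bound for the Exponent in Theorem~\ref{thm:alg}}\label{app:eth}

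\begin{lemma}
Assuming ETH, there is no computable function $g$ for which directed \SPC{} can be solved in $g(d)\cdot(kn)^{o(d)}$ time, even on instances with $k\ge25d$.
\end{lemma}

\begin{proof}
Chitnis \cite{Chi21} proved that, under ETH, edge-disjoint paths for $q$ pairs in a DAG cannot be found in $g(q)\cdot n^{o(q)}$ time for any computable $g$. Passing to the line graph, with a new source and sink for each pair, gives the same bound for node-disjoint paths. We reduce from this problem, using repeated pairs to absorb congestion as in \cite{AKMR19,AW20}.

Take a DAG on nodes $1,\dots,n$ in topological order, with $q\ge2$ pairs, each joined by some path. Give each edge $(u,v)$ weight $v-u$, and add an edge $(v+1,v)$ of weight 1 for each $v<n$. For each of the $q$ pairs, the shortest paths are exactly its paths in the DAG. Add $24q$ copies of the pair $(n,1)$, and set $c=24q+1$. Then $k=25q$ and $d=q-1$. Every path from $n$ to $1$ visits all nodes. So the instance is solvable exactly when the original pairs have node-disjoint paths in the DAG.
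\end{proof}

\section{Theorem~\ref{thm:alg} Implies Corollary~\ref{cor:xp}}\label{app:cor}

We use the following result, which is needed nowhere else in the paper.

\begin{theorem}[{\cite[Theorem 1.1]{Ami26}}]\label{thm:amiri}
There is a function $h$ such that, for every $k\ge2$, \DSP{} with $2k$ distinct terminals can be solved in $h(k)\cdot n^{O(k^2)}$ time on directed graphs with positive edge weights.
\end{theorem}

If $k\ge25d$, apply Theorem~\ref{thm:alg}. Otherwise, use the copying reduction of \cite{AW20}. Replace each node by $c$ copies, and each edge $(u,v)$ by edges of the same weight from all copies of $u$ to all copies of $v$. For each pair, add a new source with unit-weight edges to the copies of $s_i$, and a new sink with unit-weight edges from the copies of $t_i$.

Disjoint shortest paths between the new terminals project to a solution of the \SPC{} instance. Conversely, a solution lifts to disjoint shortest paths, by giving different copies of each node to the paths through it. The new graph has $cn+2k=O(dn)$ nodes, and $2\le k<25d$. So Theorem~\ref{thm:amiri} gives the running time in Corollary~\ref{cor:xp}. \qed

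\end{document}
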